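\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\meas}{meas}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ue}{\mathbf u}
\newcommand{\ve}{\mathbf v}
\newcommand{\we}{\mathbf w}
\newcommand{\fe}{\mathbf f}
\newcommand{\ab}{\mathbf a}
\newcommand{\n}{\mathbf n}
\newcommand{\ov}{\boldsymbol\omega}

\begin{document}
\title{A short proof of the existence of helical solutions\\ to the steady Navier--Stokes equations}
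\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Korobkov, Lyu and Weng proved that the steady Navier--Stokes system in a helical domain has a helical solution whenever the data are helical and the total boundary flux vanishes. We give a short proof of their theorem. The analysis of level sets is replaced by one integration by parts against a truncation of the total head pressure. Apart from linear Stokes theory and the Leray--Schauder theorem, only basic properties of Sobolev spaces are used.
\end{abstract}

\section{Introduction}

Let $\Om$ be a bounded three-dimensional domain whose boundary is of class $C^2$ and has connected components $\Gamma_0,\dots,\Gamma_N$. Given a force $\fe$ and a boundary velocity $\ab$, we look for a velocity $\ue$ and a pressure $p$ with
\begin{equation}\label{NS}
\begin{cases}
-\Delta\ue+(\ue\cdot\nabla)\ue+\nabla p=\fe&\text{in }\Om,\\
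\dv\ue=0&\text{in }\Om,\\
\ue=\ab&\text{on }\p\Om.
\end{cases}
\end{equation}
If $\n$ is the outer unit normal, the divergence theorem forces
\begin{equation}\label{flux}
\sum_{j=0}^N\F_j=0,\qquad\text{where }\ \F_j=\int_{\Gamma_j}\ab\cdot\n\,dS.
\end{equation}

Leray \cite{L} solved \eqref{NS} when every $\F_j$ is zero. The question whether \eqref{flux} alone suffices bears his name. Korobkov, Pileckas and Russo \cite{KPR} answered it affirmatively for plane and for axially symmetric flows. Zhang \cite{Z} recently extended these two cases to Lipschitz domains and rough data; he also reports a simplified proof of the plane case in \cite[Sections 5.2--5.3]{book}, which we have not consulted. To our knowledge the general spatial problem is open.

This note concerns helical symmetry. Fix $\sigma>0$, put $\T_\sigma=\R/\sigma\Z$, and consider the screw motions of $\R^2\times\T_\sigma$,
\[
S_\theta x=M(\theta)x+\frac{\sigma\theta}{2\pi}\,\mathbf e_3,\qquad
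M(\theta)=\begin{pmatrix}\cos\theta&\sin\theta&0\\-\sin\theta&\cos\theta&0\\0&0&1\end{pmatrix}.
\]
A domain $\Om$, a function $\psi$ or a vector field $\ve$ is \emph{helical} if, respectively, $S_\theta\Om=\Om$, $\psi\circ S_\theta=\psi$ or $\ve\circ S_\theta=M(\theta)\ve$ for all $\theta$. The following result is due to Korobkov, Lyu and Weng \cite[Theorem 1.1]{KLW}.

\begin{theorem}\label{main}
Let $\Om\subset\R^2\times\T_\sigma$ be a bounded helical domain with $C^2$ boundary. Let $\ab\in W^{3/2,2}(\p\Om)$ and $\fe\in L^2(\Om)$ be helical, and let \eqref{flux} hold. Then \eqref{NS} has a helical solution $\ue\in W^{2,2}(\Om)$, $p\in W^{1,2}(\Om)$. In particular, it has a helical weak solution.
\end{theorem}

The proofs in \cite{KPR,KLW,Z} use Leray's argument by contradiction, which yields solutions $\ue_k$ with vanishing viscosity, and then study the level sets of the head pressures $\Phi_k=p_k+\frac12|\ue_k|^2$. In \cite{KLW} a Hardy space estimate gives $\Phi_k\in W^{2,1}_{\rm loc}$, so that the Morse--Sard theorem for Sobolev functions \cite{BKK} applies. Separating level surfaces $\{\Phi_k=-t\}$ are constructed, the integral of $|\nabla\Phi_k|$ over them is bounded by $Ct$, and the coarea formula gives a contradiction. The construction depends on whether the limiting head pressure has its supremum on the boundary.

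We work with a test function instead. It equals $0$ where $\Phi_k\le-2\tau$, equals $1$ where $\Phi_k\ge-\tau$, is linear in $\Phi_k$ in between, and is made constant near each $\Gamma_j$. One integration by parts bounds its Dirichlet integral independently of $\tau$. As $\tau\to0$, however, it has to pass from $0$ to $1$ on a set of vanishing measure, which is impossible. No regular level set, Hardy space estimate, coarea formula or Bernoulli law is needed. Since the truncation is constant for large values of $\Phi_k$, the position of the supremum is irrelevant, and there is only one case.

Several ingredients are borrowed, although we prove them here. The Euler limit is Leray's. The constancy of its pressure on each $\Gamma_j$ is due to Kapitanskii and Pileckas \cite{KP} and to Amick \cite{A}. Uniform convergence on almost all curves parallel to the boundary also comes from \cite{A}, and its use to separate the boundary components from \cite{KLW}. Our estimate \eqref{key} is an integrated form of the level set estimate of \cite{KPR}, and the final count of measures corresponds to the one made there; in our form it is De Giorgi's argument \cite{DG} that a $W^{1,2}$ function cannot jump. Nonlinear functions of the head pressure are familiar test functions in regularity theory, see for instance \cite{FR,S}. Our contribution is to run the whole argument through the identity of Lemma~\ref{identity} and the glued truncation \eqref{test}.

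Section 2 recalls the Stokes estimate and proves a lemma on helical functions near the boundary. Section 3 contains the proof of Theorem~\ref{main}.

\section{Preliminaries}

From now on the hypotheses of Theorem~\ref{main} are in force. We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$. The Sobolev embedding on the surface $\p\Om$ shows that $\ab$ is bounded.

\subsection{The Stokes problem}

We use the following classical result.

\begin{lemma}\label{stokes}
Let $q\in\{3/2,2\}$, $\mathbf g\in L^q(\Om)$, $\mathbf b\in W^{3/2,2}(\p\Om)$ and $\int_{\p\Om}\mathbf b\cdot\n\,dS=0$. There is exactly one pair $(\ve,\pi)\in W^{2,q}(\Om)\times W^{1,q}(\Om)$ with
\[
-\Delta\ve+\nabla\pi=\mathbf g,\qquad\dv\ve=0,\qquad\ve|_{\p\Om}=\mathbf b,\qquad\int_\Om\pi\,dx=0,
\]
and $\|\ve\|_{W^{2,q}}+\|\pi\|_{W^{1,q}}\le C\bigl(\|\mathbf g\|_q+\|\mathbf b\|_{W^{3/2,2}(\p\Om)}\bigr)$.
\end{lemma}

For domains in $\R^3$ see \cite[Theorem IV.6.1]{G}. Periodicity in $x_3$ changes nothing: the Lax--Milgram lemma gives the weak solution, and the local interior and boundary estimates \cite[Sections IV.4--IV.5]{G}, applied on a finite cover, give its regularity.

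We write $\ve=\mathcal S(\mathbf g,\mathbf b)$. The maps $S_\theta$ are isometries preserving $\Om$. By uniqueness, therefore, $\ve$ and $\pi$ are helical whenever $\mathbf g$ and $\mathbf b$ are.

\subsection{Helical functions near the boundary}

The map $(y,\theta)\mapsto S_\theta(y,0)$ is a diffeomorphism of $\R^2\times(\R/2\pi\Z)$ onto $\R^2\times\T_\sigma$. It identifies $\Om$ with $\DD\times(\R/2\pi\Z)$, where $\DD$ is a bounded plane domain of class $C^2$. Each $\Gamma_j$ is swept out by a boundary curve $\gamma_j:\R/\Z\to\p\DD$. Let $\mathbf m_j$ be the inner unit normal of $\DD$ along $\gamma_j$. For a small fixed $\delta>0$, the maps
\[
(s,h,\theta)\mapsto S_\theta\bigl(\gamma_j(s)+h\,\mathbf m_j(s),0\bigr),\qquad0\le h\le\delta,
\]
give $C^1$ coordinates on disjoint neighbourhoods of the $\Gamma_j$ in $\overline\Om$. Let $\Gamma_{j,h}$ be the coordinate surface at height $h$, and let $\Om_{j,h}$ be the open layer between $\Gamma_j$ and $\Gamma_{j,h}$.

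Near $\Gamma_j$, a helical function $\psi\in W^{1,3/2}(\Om)$ is a function $\psi(s,h)$ of class $W^{1,3/2}$ on $Q=(\R/\Z)\times(0,\delta)$. We denote by $\psi(\cdot,h)$ its trace on $\Gamma_{j,h}$. This trace depends continuously on $h\in[0,\delta]$ in $L^1(\R/\Z)$, and it belongs to $W^{1,3/2}(\R/\Z)$ for almost every $h$.

\begin{lemma}\label{slices}
Let helical functions $\psi_k$ converge weakly to $\psi$ in $W^{1,3/2}(\Om)$. Then, along a subsequence, $\psi_k\to\psi$ uniformly on $\Gamma_{j,h}$ for every $j$ and almost every $h\in(0,\delta)$.
\end{lemma}

\begin{proof}
Averaging over an interval of length $\rho\le1$ gives $\max|v|\le\rho^{-1}\|v\|_{L^1}+\rho^{1/3}\|v'\|_{L^{3/2}}$ for $v\in W^{1,3/2}(\R/\Z)$. Apply this to $(\psi_k-\psi)(\cdot,h)$ and integrate in $h$:
\[
\int_0^\delta\max_s|\psi_k-\psi|(s,h)\,dh\le\rho^{-1}\|\psi_k-\psi\|_{L^1(Q)}+C\rho^{1/3}.
\]
By Rellich's theorem the first term on the right tends to zero. Since $\rho$ is arbitrary, so does the left side. Along a subsequence the integrand then tends to zero almost everywhere.
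\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Contradiction argument}

In terms of the head pressure $\Phi=p+\frac12|\ue|^2$, the first equation in \eqref{NS} reads
\[
-\Delta\ue+\nabla\Phi=\ue\times\curl\ue+\fe .
\]

\begin{lemma}\label{blowup}
Suppose that the conclusion of Theorem~\ref{main} fails. Then there are numbers $\lambda_k\in[0,1]$ and $\nu_k\to0^+$, and helical $\ue_k\in W^{2,2}(\Om)$, $\Phi_k\in W^{1,2}(\Om)$, such that, with $\ov_k=\curl\ue_k$,
\begin{equation}\label{NSk}
\nu_k\curl\ov_k+\nabla\Phi_k=\ue_k\times\ov_k+\lambda_k\nu_k^2\,\fe,\qquad\dv\ue_k=0,\qquad\ue_k|_{\p\Om}=\lambda_k\nu_k\,\ab,
\end{equation}
\begin{equation}\label{bounds}
\|\ov_k\|_2=1,\qquad\|\ue_k\|_{W^{1,2}}+\|\Phi_k\|_{W^{1,3/2}}+\|\nu_k\ov_k\|_{W^{1,3/2}}\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the closed subspace of helical fields in $W^{1,2}(\Om)$. For $\ve\in X$ and $\mu,\lambda\in[0,1]$ put
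\[
T(\ve,\mu,\lambda)=\mathcal S(\mu\,\ve\times\curl\ve+\lambda\fe,\ \lambda\ab)\in X.
\]
We have $\|\ve\times\curl\ve\|_{3/2}\le\|\ve\|_6\|\curl\ve\|_2$, and $W^{2,3/2}$ embeds compactly in $W^{1,2}$. So $T$ is continuous and compact by Lemma~\ref{stokes}, and $T(\cdot,0,0)=0$. A fixed point $\ve$ lies in $W^{2,3/2}\subset W^{1,3}$. Hence $\ve\times\curl\ve\in L^2$, so that $\ve\in W^{2,2}$ and the associated pressure is in $W^{1,2}$. Our assumption thus says that $T(\cdot,1,1)$ has no fixed point.

Move $(\mu,\lambda)$ along the segments from $(0,0)$ to $(1,0)$ and from $(1,0)$ to $(1,1)$. By the Leray--Schauder theorem \cite[Theorem 11.6]{GT}, the fixed points met along this path form an unbounded set. For $\lambda=0$ the only fixed point is zero, as one sees on multiplying the equation by $\ve$. So there are $\ve_k=T(\ve_k,1,\lambda_k)$, with Stokes pressures $\pi_k$, such that $\|\ve_k\|_{W^{1,2}}\to\infty$.

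The field $\ve_k-\lambda_k\mathcal S(0,\ab)$ is solenoidal with zero trace, so its gradient and its curl have equal $L^2$ norms. Consequently $\|\ve_k\|_{W^{1,2}}\le C(1+\|\curl\ve_k\|_2)$. Set
\[
\nu_k=\|\curl\ve_k\|_2^{-1},\qquad\ue_k=\nu_k\ve_k,\qquad\Phi_k=\nu_k^2\pi_k.
\]
Then $\nu_k\to0$, \eqref{NSk} holds, $\|\ov_k\|_2=1$, and $\ue_k$ is bounded in $W^{1,2}$. The other two bounds follow from Lemma~\ref{stokes} with $q=3/2$, applied to the pair $(\nu_k\ue_k,\Phi_k)$.
\end{proof}

In the rest of the paper we show that such a sequence cannot exist.

\subsection{Euler equations}

After passing to a subsequence, we may assume that
\[
\lambda_k\to\lambda,\qquad\ue_k\rightharpoonup\we\ \text{ in }W^{1,2}(\Om),\qquad\Phi_k\rightharpoonup\Phi\ \text{ in }W^{1,3/2}(\Om)\text{ and almost everywhere},
\]
and that the conclusion of Lemma~\ref{slices} holds for $\Phi_k$. By \eqref{bounds}, $\nu_k\ov_k\rightharpoonup0$ in $W^{1,3/2}(\Om)$. The trace operator $W^{1,3/2}(\Om)\to L^1(\p\Om)$ is compact, so
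\begin{equation}\label{traces}
\Phi_k\to\Phi\quad\text{and}\quad\nu_k\ov_k\to0\qquad\text{in }L^1(\p\Om).
\end{equation}
Since $\ue_k\to\we$ strongly in $L^2$, we can pass to the limit in \eqref{NSk}. The helical pair $(\we,\Phi)$ satisfies
\begin{equation}\label{euler}
\nabla\Phi=\we\times\curl\we,\qquad\we|_{\p\Om}=0.
\end{equation}

\begin{lemma}\label{constants}
On each $\Gamma_j$ the trace of $\Phi$ is a constant $c_j$. Moreover, for every $\tau>0$ there are $h_0,\dots,h_N\in(0,\delta)$ such that, for all large $k$,
\begin{equation}\label{good}
|\Phi_k-c_j|<\tau\quad\text{on }\Gamma_{j,h_j},\qquad j=0,\dots,N.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$ and use the coordinates $(s,h)$ near $\Gamma_j$. By \eqref{euler} and Hardy's inequality,
\[
\int_0^\delta\osc\Phi(\cdot,h)\,\frac{dh}h\le\int_Q\frac{|\p_s\Phi|}h\,ds\,dh\le C\int_Q\frac{|\we|}h\,|\curl\we|\,ds\,dh<\infty.
\]
As $\int_0^\delta dh/h=\infty$, there is a sequence $h^{(i)}\to0$ with $\osc\Phi(\cdot,h^{(i)})\to0$. We can choose it in the set of full measure given by Lemma~\ref{slices}. Also $\Phi(\cdot,h^{(i)})\to\Phi(\cdot,0)$ in $L^1$. Hence $\Phi(\cdot,0)$ is a constant $c_j$, and $\Phi(\cdot,h^{(i)})\to c_j$ uniformly. It remains to take $h_j=h^{(i)}$ with $i$ large.
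\end{proof}

\subsection{Obtaining a contradiction}

The next lemma is a weighted form of the energy equality.

\begin{lemma}\label{identity}
There is a sequence $\varepsilon_k\to0$ with the following property. Let $\varphi,\Psi\in W^{1,2}(\Om)$ satisfy
\[
0\le\varphi\le1,\qquad\nabla\varphi=0\ \text{ near }\p\Om,\qquad\nabla\Psi=\varphi\nabla\Phi_k.
\]
Then
\begin{equation}\label{id}
\int_\Om\nabla\Phi_k\cdot\nabla\varphi\,dx+\int_\Om\varphi|\ov_k|^2dx=-\lambda_k\int_{\p\Om}\Psi\,\ab\cdot\n\,dS+R,\qquad|R|\le\varepsilon_k\bigl(1+\|\nabla\varphi\|_2^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $k$. Multiply the first equation in \eqref{NSk} by $\nabla\varphi+\nu^{-1}\varphi\ue$. Using $\ue\cdot(\ue\times\ov)=0$ and $\dv(\ue\times\ov)=|\ov|^2-\ue\cdot\curl\ov$, we obtain, almost everywhere,
\[
\nabla\Phi\cdot\nabla\varphi+\varphi|\ov|^2=\dv\bigl(\varphi\,\ue\times\ov-\nu^{-1}\Psi\ue\bigr)-\nu\curl\ov\cdot\nabla\varphi+\lambda\fe\cdot(\nu^2\nabla\varphi+\nu\varphi\ue).
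\]
Now integrate over $\Om$. The field under the divergence is in $W^{1,1}(\Om)$, because $\ue\in W^{2,2}(\Om)$. The integral of $\curl\ov\cdot\nabla\varphi$ is zero, because $\nabla\varphi$ is curl-free and has compact support in $\Om$. Since $\ue=\lambda\nu\ab$ on $\p\Om$, we arrive at \eqref{id} with
\[
R=\lambda\int_{\p\Om}\varphi\,(\ab\times\nu\ov)\cdot\n\,dS+\lambda\int_\Om\fe\cdot(\nu^2\nabla\varphi+\nu\varphi\ue)\,dx.
\]
So we may take $\varepsilon_k=\|\ab\|_{L^\infty(\p\Om)}\|\nu_k\ov_k\|_{L^1(\p\Om)}+\|\fe\|_2\,(\nu_k^2+\nu_k\|\ue_k\|_2)$. This tends to zero by \eqref{bounds} and \eqref{traces}.
\end{proof}

\begin{corollary}\label{unequal}
The constants $c_0,\dots,c_N$ are not all equal.
\end{corollary}

\begin{proof}
Take $\varphi=1$ and $\Psi=\Phi_k$ in \eqref{id}, and let $k\to\infty$. By \eqref{traces} we get $1=-\lambda\sum_jc_j\F_j$. If the $c_j$ were equal, the right side would vanish by \eqref{flux}.
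\end{proof}

Adding one constant to $\Phi$ and to all $\Phi_k$, we arrange that $\max_jc_j=0$. Let $I=\{j:c_j=0\}$. Both $I$ and its complement are nonempty. Fix any $\tau>0$ so small that $c_j\le-3\tau$ for $j\notin I$, and take $h_j$ from Lemma~\ref{constants}. For large $k$, \eqref{good} gives
\begin{equation}\label{sep}
\Phi_k>-\tau\ \text{ on }\Gamma_{j,h_j}\ \ (j\in I),\qquad\Phi_k<-2\tau\ \text{ on }\Gamma_{j,h_j}\ \ (j\notin I).
\end{equation}
Introduce the truncation $\beta$ and its primitive $B$:
\[
\beta(t)=\begin{cases}0,&t\le-2\tau,\\2+t/\tau,&-2\tau<t<-\tau,\\1,&t\ge-\tau,\end{cases}\qquad\qquad B(t)=\int_{-\infty}^t\beta(r)\,dr.
\]
Thus $B(t)=0$ for $t\le-2\tau$, and $B(t)=t+\frac32\tau$ for $t\ge-\tau$. Define
\begin{equation}\label{test}
(\varphi_k,\Psi_k)=\begin{cases}
\bigl(1,\ \Phi_k+\frac32\tau\bigr)&\text{in }\Om_{j,h_j},\ j\in I,\\[2pt]
(0,\ 0)&\text{in }\Om_{j,h_j},\ j\notin I,\\[2pt]
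\bigl(\beta(\Phi_k),\ B(\Phi_k)\bigr)&\text{in the rest of }\Om.
\end{cases}
\end{equation}
By \eqref{sep}, the traces from the two sides of each $\Gamma_{j,h_j}$ agree. Hence $\varphi_k,\Psi_k\in W^{1,2}(\Om)$, and by the chain rule they satisfy the hypotheses of Lemma~\ref{identity}. At almost every point, either $\nabla\varphi_k=0$, or else $-2\tau<\Phi_k<-\tau$ and $\nabla\varphi_k=\tau^{-1}\nabla\Phi_k$.

\begin{lemma}\label{keylemma}
With $\F=\sum_j|\F_j|$, which does not depend on $\tau$,
\begin{equation}\label{key}
\limsup_{k\to\infty}\|\nabla\varphi_k\|_2^2\le\tfrac32\F.
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla\Phi_k\cdot\nabla\varphi_k=\tau|\nabla\varphi_k|^2$ and $\varphi_k|\ov_k|^2\ge0$. Therefore \eqref{id} gives
\[
(\tau-\varepsilon_k)\|\nabla\varphi_k\|_2^2\le\varepsilon_k-\lambda_k\sum_{j\in I}\int_{\Gamma_j}\bigl(\Phi_k+\tfrac32\tau\bigr)\,\ab\cdot\n\,dS.
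\]
For $j\in I$ we know that $\Phi_k\to0$ in $L^1(\Gamma_j)$. So the right side tends to $-\frac32\tau\lambda\sum_{j\in I}\F_j\le\frac32\tau\F$. Divide by $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose the theorem is false, and construct $\varphi_k$ as above. This function equals $1$ on one component of $\p\Om$ and $0$ on another. If $\bar\varphi_k$ is its mean over $\Om$, the trace and Poincar\'e inequalities in $W^{1,1}(\Om)$ give
\[
\min_j\operatorname{area}(\Gamma_j)\le\int_{\p\Om}|\varphi_k-\bar\varphi_k|\,dS\le C(\Om)\|\nabla\varphi_k\|_1.
\]
Thus $\|\nabla\varphi_k\|_1\ge\kappa$, where $\kappa>0$ depends only on $\Om$. By the Cauchy--Schwarz inequality,
\[
\kappa^2\le\|\nabla\varphi_k\|_2^2\;\meas\{-2\tau<\Phi_k<-\tau\}.
\]
Let $k\to\infty$. Since $\Phi_k\to\Phi$ almost everywhere, Fatou's lemma and \eqref{key} yield
\[
\kappa^2\le\tfrac32\F\,\meas\{-2\tau\le\Phi<0\}.
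\]
This holds for every small $\tau>0$. But as $\tau\to0$ the sets on the right decrease to the empty set, so their measures tend to zero. This contradiction proves the theorem.
\end{proof}

\begin{remark}
The a priori estimate uses the symmetry only in Lemmas~\ref{slices} and~\ref{constants}, through the fact that a helical function on $\Gamma_{j,h}$ depends on one variable. The axis is allowed to meet $\overline\Om$. If the screw motions are replaced by the vertical translations and the reflection $x_3\mapsto-x_3$, the same argument in $\DD\times\T_\sigma$ proves the plane theorem of \cite{KPR}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} C.~J. Amick, Existence of solutions to the nonhomogeneous steady Navier--Stokes equations, \emph{Indiana Univ. Math. J.} \textbf{33} (1984), 817--830.

\bibitem{BKK} J. Bourgain, M.~V. Korobkov and J. Kristensen, On the Morse--Sard property and level sets of Sobolev and BV functions, \emph{Rev. Mat. Iberoam.} \textbf{29} (2013), 1--23.

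\bibitem{DG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, \emph{Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat.} (3) \textbf{3} (1957), 25--43.

\bibitem{FR} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, On the regularity of the stationary Navier--Stokes equations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) \textbf{21} (1994), 63--95.

\bibitem{G} G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{KP} L.~V. Kapitanskii and K. Pileckas, On spaces of solenoidal vector fields and boundary value problems for the Navier--Stokes equations in domains with noncompact boundaries, \emph{Trudy Mat. Inst. Steklov.} \textbf{159} (1983), 5--36.

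\bibitem{KLW} M. Korobkov, W. Lyu and S. Weng, On the existence of helical invariant solutions to steady Navier--Stokes equations, \emph{SIAM J. Math. Anal.} \textbf{54} (2022), 3974--3996; arXiv:2102.13341.

\bibitem{KPR} M.~V. Korobkov, K. Pileckas and R. Russo, Solution of Leray's problem for stationary Navier--Stokes equations in plane and axially symmetric spatial domains, \emph{Ann. of Math.} (2) \textbf{181} (2015), 769--807.

\bibitem{book} M. Korobkov, K. Pileckas and R. Russo, \emph{The Steady Navier--Stokes System: Basics of the Theory and the Leray Problem}, Advances in Mathematical Fluid Mechanics, Birkh\"auser, 2024.

\bibitem{L} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, \emph{J. Math. Pures Appl.} \textbf{12} (1933), 1--82.

\bibitem{S} M. Struwe, Regular solutions of the stationary Navier--Stokes equations on $\R^5$, \emph{Math. Ann.} \textbf{302} (1995), 719--741.

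\bibitem{Z} Z. Zhang, Leray's problem for the stationary Navier--Stokes equations with low-regularity data in planar and three-dimensional axisymmetric Lipschitz domains, arXiv:2611.29707 (2026).

\end{thebibliography}

\end{document}
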